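\documentclass[12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Surj}{\operatorname{Surj}}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ASp}{\operatorname{ASp}}
\newcommand{\Prof}{\operatorname{Prof}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tg}{\operatorname{tg}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\rr}{\mathfrak r}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
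\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Finite quotients of $3$-manifold groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which finite groups can be prescribed as quotients, and which at the same time as non-quotients, of the fundamental group of a closed $3$-manifold? Sawin and Wood settled this by finding the closure of the set of $3$-manifold groups among profinite groups. They deduced it from the limiting distribution of the fundamental group of a random Heegaard splitting. We give a short proof of both theorems, and of the parity constraints behind them, in full generality. We fix a surjection onto a finite group and follow finitely many integers that count its lifts. The mixed moments of these integers factor, and the distribution is read off from three classical power series. No inversion formula or convergence theorem for random groups is needed.
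\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the theorems of Sawin and Wood \cite{SW} on finite quotients of fundamental groups of closed, oriented $3$-manifolds. Every finite group is such a quotient, but one quotient can force another. For instance, a $3$-manifold group that maps onto $\F_3^2\rtimes\SL_2(\F_3)$ has to map onto $(\F_3^2\oplus\F_3^2)\rtimes\SL_2(\F_3)$. Sawin and Wood found four cohomological constraints on $3$-manifold groups. By computing the distribution of a random $3$-manifold group, they proved that these constraints explain every phenomenon of this kind.

One of the constraints needs some notation. Let $(V,\omega)$ be a symplectic space over a finite field $\kappa$ of characteristic $2$. Choose an $\F_2$-bilinear form $\beta$ with $\beta(u,v)-\beta(v,u)=\Tr\omega(u,v)$, and let $\mathcal H$ be the set $V\times\Z/4$ with the product
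\[(u,c)(v,d)=(u+v,\ c+d+2\beta(u,v)).\]
The \emph{affine symplectic group} $\ASp_\kappa(V)$ of \cite{GH,SW} consists of the automorphisms of $\mathcal H$ that fix $\Z/4$ pointwise and induce a $\kappa$-linear map of $V$. It maps to $\Sp_\kappa(V)$. In Section~\ref{S:parity} we construct a class $c_V\in H^3(\ASp_\kappa(V),\QZ)$ killed by $2$. A symplectic representation over a finite field is \emph{A-symplectic} if the characteristic is odd, in which case we put $c_V=0$, or if the characteristic is $2$ and the action lifts to $\ASp_\kappa(V)$, in which case we pull $c_V$ back along the lift.

Let $X$ be a discrete or profinite group and $\tau\colon H^3(X,\QZ)\to\QZ$ a homomorphism. Call $(X,\tau)$ \emph{admissible} if every irreducible representation $V$ of $X$ over a finite field $\kappa$ has the following properties.
\begin{enumerate}
\item The spaces $H^1(X,V)$ and $H^1(X,V^\vee)$ have the same dimension.
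\item If $\alpha\in H^2(X,V)$ and $\tau(\alpha\cup\beta)=0$ for all $\beta\in H^1(X,V^\vee)$, then $\alpha=0$.
\item If $V$ is symplectic of odd characteristic, then $\dim_\kappa H^1(X,V)\equiv0\pmod 2$.
\item If $V$ is A-symplectic of characteristic $2$, then $\dim_\kappa H^1(X,V)\equiv2\tau(c_V)\pmod 2$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.1]{SW}}]\label{T:constraints}
If $M$ is a closed, oriented $3$-manifold and $\tau$ is evaluation on its fundamental class, then $(\pi_1(M),\tau)$ is admissible.
\end{theorem}

The converse comes from the random $3$-manifolds of Dunfield and Thurston \cite{DT}. For each $g$, fix a finite generating set of the genus $g$ mapping class group that contains the identity. Let $M_{g,L}$ be the result of gluing two genus $g$ handlebodies by a uniformly random word of length $L$ in these generators.

Let $\C$ be a nonempty finite set of finite groups. The \emph{level-$\C$} groups are those obtained from $\C$ by repeatedly taking quotients and subdirect products of two groups. Write $X^\C$ for the inverse limit of the level-$\C$ quotients of $X$. Let $\Prof$ be the space of isomorphism classes of profinite groups with finitely many open subgroups of each index. Its topology is generated by the sets $U_{\C,G}=\{X: X^\C\cong G\}$, with $G$ of level $\C$.

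\begin{theorem}[{\cite[Theorem 1.2]{SW}}]\label{T:distribution}
When $L\to\infty$ and afterwards $g\to\infty$, the law of $\widehat{\pi_1(M_{g,L})}$ converges weakly to a probability measure $\mu$ on $\Prof$. For $G$ of level $\C$,
\begin{equation}\label{E:mu}
\mu(U_{\C,G})=\frac{|G|\,|H_2(G,\Z)|}{|\Aut(G)|\,|H_1(G,\Z)|\,|H_3(G,\Z)|}\sum_{\tau\colon H^3(G,\QZ)\to\QZ}\ \prod_i w_{V_i}(\tau)\prod_j w_{N_j}(\tau).
\end{equation}
Here $V_i$ and $N_j$ run through the abelian and the non-abelian kernels of the minimal extensions of $G$ that have level $\C$. The weights are those of Section~\ref{SS:setup}, with $W_i\subseteq H^2(G,V_i)$ the set of classes of level-$\C$ extensions.
\end{theorem}

The weights vanish only when Theorem~\ref{T:constraints} forces them to, and this gives the converse.

\begin{theorem}[{\cite[Theorem 1.5]{SW}}]\label{T:closure}
The closure in $\Prof$ of the set of groups $\widehat{\pi_1(M)}$, for $M$ a closed, oriented $3$-manifold, consists of the groups $X$ such that $(X,\tau)$ is admissible for some $\tau$.
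\end{theorem}

Having one given finite quotient and avoiding finitely many others is an open condition on $\Prof$. So Theorem~\ref{T:closure} determines which conditions of this kind a $3$-manifold group can meet. We also prove the more flexible forms of these results, \cite[Theorems 4.2 and 8.3]{SW}, as Theorem~\ref{T:main} and Corollary~\ref{C:existence}.

\subsection{Previous work and the present approach}

Dunfield and Thurston computed the limiting expected number of surjections from $\pi_1(M_{g,L})$ to any finite group (Theorem~\ref{T:DT}). This is our starting point, as it was in \cite{SW}. Our other inputs are standard facts from topology and group cohomology, together with Maher's theorem \cite{Mah}, which is used only to make the examples hyperbolic. No result of \cite{SW} is assumed.

To our knowledge, \cite{SW} contains the only earlier proof of the three theorems. It inverts the moments by an alternating sum over chains of oriented groups \cite[\S5]{SW}, proves a convergence theorem for moments of random groups by an induction along radicals \cite[\S6]{SW}, and evaluates the resulting sum over groups \cite[\S7]{SW}. Sawin and Wood later developed this method into a general theory \cite{SWmoment}, which they apply in \cite{SWfields}. That theory requires absolute convergence of a M\"obius series, which fails here at the A-symplectic representations.

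The closest antecedent of our method is Sawin's paper \cite{Saw}. The idea of fixing a surjection and passing to a measure on tuples of multiplicities comes from there, and the coefficients that isolate multiplicity zero go back to Heath-Brown \cite{HB}. In \cite{Saw} this gives a uniqueness theorem for moments of polynomial growth, a hypothesis that the Dunfield--Thurston moments violate. We find that the same passage, if made before any inversion or limit, computes the distribution outright. The proof becomes simpler in four ways.
\begin{itemize}
\item The limit in $g$ is taken for measures on $\N^r$, where each moment is controlled by the next. The inversion is the binomial or $q$-binomial theorem in each coordinate. This replaces \cite[\S\S5--6]{SW} and the enumeration of chains in \cite[\S7]{SW}.
\item Duality makes the multiplicities of $V$ and $V^\vee$ equal, so one of them can be discarded. The remaining interactions between kernels are cup products, on which all differentials vanish. Only series in one variable occur.
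\item The absence of escape of mass follows from Markov's inequality. (Pagano and Shusterman \cite{PS} use bounds of this kind for another purpose, to show that the limiting group is almost surely finitely generated.)
\item One bordism argument treats parity in all characteristics. In odd characteristic we finish by restricting to a quaternion group. This replaces the determinants of mapping classes and the modular representation theory of \cite[\S2]{SW}.
\end{itemize}

Several steps follow \cite{SW} and are reproved here in condensed form. These are the refinement of the moments by the fundamental class (Section~\ref{S:model}), the use of $\mathcal H$ and of surgery in Lemma~\ref{L:forms} and Proposition~\ref{P:bordism}, the spectral sequence count in Lemmas~\ref{L:relative} and~\ref{L:product}, and the passage between admissibility and its finite form (Lemma~\ref{L:spatial} and the proof of Theorem~\ref{T:closure}). Using parity to improve the convergence of a series is also their idea, and the series we sum are the ones that end their computation. Bordism invariance of semicharacteristics goes back to Lee \cite{Lee}; see also \cite{DM}. Evenness in odd characteristic appears as well in the work of Abdurrahman and Venkatesh \cite[\S2]{AV}, who identify a related bordism invariant by testing it on examples. The Sylow $2$-subgroups of the symplectic groups were determined in \cite{CaF}.

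\subsection{Outline of the paper}

Section~\ref{S:parity} proves Theorem~\ref{T:constraints}. Section~\ref{S:model} sets up the random model and its moments. Section~\ref{S:main} states the main theorem on the distribution and derives it from a formula for mixed moments, which is proved in Section~\ref{S:moments}. Sections~\ref{S:existence} and~\ref{S:prob} deduce Theorems~\ref{T:closure} and~\ref{T:distribution}.

\subsection{Notation}\label{SS:notation}

{\bf Homology:} When coefficients are omitted, they are $\Z$ for homology and $\QZ$ for cohomology. For finite $G$ and $i>0$, the groups $H_i(G)$ and $H^i(G)$ are finite and dual to each other. We write $Z^1(G,V)$ for the group of $1$-cocycles. For profinite groups, all maps and cochains are continuous.

{\bf Topology:} A $3$-manifold is closed, oriented and connected unless we say otherwise. We use the fact that the fundamental class gives an isomorphism
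\begin{equation}\label{E:bordism}
\Omega_3(BG)\cong H_3(G)
\end{equation}
from oriented bordism to homology. This follows from the bordism spectral sequence, since $\Omega_1=\Omega_2=\Omega_3=0$ \cite{CoF}.

{\bf Representations:} All representations are finite dimensional, and $V^\vee=\Hom(V,\QZ)$. We identify $\F_p$ with $\frac1p\Z/\Z$, write $\Tr$ for the trace to the prime field, and write $\beta^t$ for the transpose of a bilinear form. Let $V$ be irreducible over $\F_p$ and put $\kappa=\End_G(V)$. For such a $V$, the word A-symplectic refers to its structure over $\kappa$. We call $V$ \emph{self-dual} if $V\cong V^\vee$ over $\F_p$, and \emph{unitary} if it is self-dual but has no nonzero invariant $\kappa$-bilinear form. We use several times that the squares generate a finite field additively.

{\bf Extensions:} An \emph{extension} of a finite group $G$ is a surjection $E\to G$ with $E$ finite. It is \emph{minimal} if its kernel is a minimal normal subgroup of $E$. For a surjection $f\colon X\to G$, we write $\Lift(f,E)$ for the set of \emph{surjective} lifts $X\to E$ of $f$.

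\section{Duality and parity for $3$-manifold groups}\label{S:parity}

In this section we prove Theorem~\ref{T:constraints}. We begin with a group of bilinear forms that governs both the parity constraints and the size of the moments.

Let $V$ be a representation of a finite group $G$ over a finite field $\kappa$ of characteristic $p$. Since $H_2(V)=\wedge^2V$, taking commutators in a central extension identifies $H^2(V)$ with the group of alternating $\F_p$-bilinear forms on $V$. A bilinear cocycle $\beta$ corresponds to $\beta-\beta^t$. Define
\[A(V)=\text{image of }H^2(V\rtimes G)\to H^2(V).\]

\begin{lemma}\label{L:forms}
\textup{(a)} If $\beta$ is an invariant $\F_p$-bilinear form on $V$, then $\beta-\beta^t\in A(V)$.

\textup{(b)} If $\omega$ is an invariant symplectic form over $\kappa$, then $\Tr\omega\in A(V)$ if and only if $(V,\omega)$ is A-symplectic.
\end{lemma}

\begin{proof}
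(a) The projection $\xi\colon V\rtimes G\to V$ is a $1$-cocycle, and $\beta(\xi\cup\xi)$ restricts to $\beta$ on $V$.

(b) For odd $p$, apply (a) to $\frac12\Tr\omega$. Let $p=2$. If the action lifts to $\mathcal H$, then $\mathcal H\rtimes G$ is a central extension of $V\rtimes G$ by $\Z/4\subset\QZ$ with commutator form $\Tr\omega$ on $V$. Conversely, take a central extension of $V\rtimes G$ by $\QZ$ with this commutator form. The group $G$ acts on the preimage $\widetilde V$ of $V$, through conjugation by lifts. The commutator form determines $\widetilde V$, so $\widetilde V$ is the pushout of $\mathcal H$ along $\Z/4\to\QZ$. As $\mathcal H$ has exponent $4$, it equals $\{h\in\widetilde V:h^4=1\}$ and is therefore preserved by $G$.
\end{proof}

\begin{lemma}\label{L:size}
Let $V$ be irreducible over $\F_p$ and self-dual, with $\kappa=\End_G(V)$ of order $q$. Then $|A(V)|$ equals $q$ if $V$ is A-symplectic, $q^{1/2}$ if $V$ is unitary, and $1$ otherwise.
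\end{lemma}

\begin{proof}
The invariant $\F_p$-bilinear forms make up a line $B\supseteq A(V)$ over $\kappa$, with $(\lambda b)(u,v)=b(\lambda u,v)$. Taking adjoints gives an automorphism $\lambda\mapsto\bar\lambda$ of $\kappa$ such that $b(u,\lambda v)=b(\bar\lambda u,v)$ for all $b\in B$. We have $(\lambda b)^t=\bar\lambda b^t$, so this automorphism has order at most $2$. It is trivial exactly when the forms in $B$ are traces of $\kappa$-bilinear forms, that is, when $V$ is not unitary.

In the unitary case, Hilbert's Theorem 90 identifies transposition on $B$ with conjugation on $\kappa$. So there are $q^{1/2}$ forms with $b^t=-b$, and each is of the shape $\beta-\beta^t$ with $\beta\in B$. By Lemma~\ref{L:forms}(a) they make up $A(V)$.

Otherwise, the action of $\kappa^\times$ on $V\rtimes G$ shows that $A(V)$ is stable under multiplication by squares. Hence it is $0$ or $B$. If $\Tr\omega$ is alternating, then $\Tr(\lambda^2\omega(v,v))=0$ for all $\lambda$, so $\omega$ is alternating. Lemma~\ref{L:forms}(b) now shows that $A(V)=B$ exactly when $V$ is A-symplectic.
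\end{proof}

For a possibly disconnected $3$-manifold $M$ with a map to $BG$, put
\[\chi_V(M)=\dim_\kappa H^0(M,V)+\dim_\kappa H^1(M,V)\bmod 2.\]

\begin{prop}\label{P:bordism}
If $(V,\omega)$ is A-symplectic, then $\chi_V(M)$ depends only on the image of $[M]$ in $H_3(G)$, and defines a homomorphism $\chi_V\colon H_3(G)\to\Z/2$.
\end{prop}

\begin{proof}
The invariant is additive under disjoint union. By \eqref{E:bordism} and handle decomposition, it is enough to compare the ends $M_0,M_1$ of a bordism over $BG$ with a single $k$-handle. Up to homotopy, this bordism is $M_0$ with a $k$-cell attached, and also $M_1$ with a $(4-k)$-cell attached. Attaching a cell of dimension other than $2$ changes $\dim H^0-\dim H^1$ by $0$ or $\pm\dim V$, which is even. So we may assume $k=2$.

Then there is a compact $3$-manifold $M^\circ$, with boundary a torus $T$, such that $M_0$ and $M_1$ are its Dehn fillings along curves $\gamma_0,\gamma_1$ that generate $\pi_1(T)$. Both curves die in $G$, so evaluation on them identifies $H^1(T,V)$ with $V\oplus V$. Filling does not change $H^0$, and $H^1(M_i,V)$ consists of the classes in $H^1(M^\circ,V)$ that vanish on $\gamma_i$. Let $\Lambda\subseteq V\oplus V$ be the image of $H^1(M^\circ,V)$, and put
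\[\Lambda_0=\Lambda\cap(0\oplus V),\qquad\Lambda_1=\Lambda\cap(V\oplus0).\]
We must show that $\dim\Lambda_0+\dim\Lambda_1$ is even. The two maps in the exact sequence $H^1(M^\circ,V)\to H^1(T,V)\to H^2(M^\circ,T;V)$ are dual to each other, so $\dim\Lambda=\dim V$.

Let $(u,v)\in\Lambda$. A cocycle restricting to it defines a map $M^\circ\to B(V\rtimes G)$. By Lemma~\ref{L:forms}(b), some class in $H^2(V\rtimes G)$ restricts to $\Tr\omega$. Its pullback takes the value $\pm\Tr\omega(u,v)$ on $[T]$, and this is zero because $T$ bounds. The same holds for every multiple $(\lambda u,\lambda v)$, so $\omega(u,v)=0$.

Thus the form $\psi((u,v),(u',v'))=\omega(u,v')$ is alternating on $\Lambda$. In particular, $\Lambda$ is isotropic for the nondegenerate form $\psi+\psi^t$ on $V\oplus V$. By its dimension, it is its own orthogonal complement. Since $\psi((u,v),z)=(\psi+\psi^t)((u,0),z)$, an element $(u,v)\in\Lambda$ lies in the radical of $\psi|_\Lambda$ exactly when $(u,0)\in\Lambda$. The radical is therefore $\Lambda_0\oplus\Lambda_1$. An alternating form has even rank and $\dim\Lambda$ is even, so the radical has even dimension.
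\end{proof}

In characteristic $2$, take $G=\ASp_\kappa(V)$ and define
\[c_V=\tfrac12\chi_V\in\Hom(H_3(G),\QZ)=H^3(G).\]
This is the property that defines $c_V$ in \cite[\S2]{SW}. The pullback of $c_V$ to a finite group acting on $\mathcal H$ is again $\frac12\chi_V$, which depends only on the action on $V$. Any two lifts of an action to $\ASp_\kappa(V)$ factor through a common finite quotient, so the choice of lift in condition (4) does not matter.

\begin{prop}\label{P:odd}
If $V$ is symplectic and $q=|\kappa|$ is odd, then $\chi_V=0$.
\end{prop}

\begin{proof}
We may take $G=\Sp_{2n}(\kappa)$. By the transfer, a homomorphism $H_3(G)\to\Z/2$ vanishes as soon as it vanishes on $H_3(P)$ for a subgroup $P$ of odd index.

For $n=1$, let $P$ be a Sylow $2$-subgroup. Its only element of order $2$ is $-1$, so it is cyclic or generalized quaternion, and it acts freely on $S^3$. The space $BP$ is obtained from $S^3/P$ by attaching cells of dimension at least $4$, so $[S^3/P]$ generates $H_3(P)$. We have $H^0(S^3/P,V)=0$ because $-1\in P$, and $H^1(S^3/P,V)=H^1(P,V)=0$ because $q$ is odd.

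For general $n$, let $P=\SL_2(\kappa)\wr S_n$ be the stabilizer of an orthogonal decomposition into planes. Its index is
\[q^{n^2-n}\prod_{i=1}^n\frac{q^{2i}-1}{i(q^2-1)}.\]
Each fraction is a $2$-adic unit, since $q^2\equiv1\pmod4$, so the index is odd. A local system on $M$ with monodromy in $P$ is the direct image of a rank $2$ symplectic local system on an $n$-sheeted cover of $M$, possibly disconnected. The two local systems have the same cohomology, so the case $n=1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:constraints}]
The space $B\pi_1(M)$ is obtained from $M$ by attaching cells of dimension at least $3$. Hence $H^i(\pi_1(M),V)\to H^i(M,V)$ is bijective for $i\le1$ and injective for $i=2$. Poincar\'e duality now gives (2). Together with the vanishing of the Euler characteristic, it also gives
\[\dim H^0(M,V)-\dim H^1(M,V)+\dim H^1(M,V^\vee)-\dim H^0(M,V^\vee)=0.\]
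The outer terms cancel because $V$ is irreducible, which proves (1). An irreducible symplectic representation has no nonzero invariants, so (3) and (4) follow from Proposition~\ref{P:odd} and the definition of $c_V$.
\end{proof}

\section{Random Heegaard splittings and their moments}\label{S:model}

In this section we dispose of the limit in $L$ and refine the Dunfield--Thurston moments by the fundamental class.

Let $Y$ be a genus $g$ handlebody, and fix a base point on $\Sigma=\partial Y$. Let $\Gamma$ be the based, orientation-preserving mapping class group of $\Sigma$. For $\sigma\in\Gamma$, let $Y_\sigma$ be a copy of $Y$ attached to $\Sigma$ by $\sigma\colon\partial Y\to\Sigma$. Put $M_\sigma=Y\cup Y_\sigma$, with the orientation of $Y$.

Call a function on $\Gamma$ \emph{periodic} if it factors through a finite quotient. Let $\Phi$ be a numerical invariant of $3$-manifolds for which $\sigma\mapsto\Phi(M_\sigma)$ is periodic. This function then factors through a finite quotient of the unbased mapping class group. On that quotient our random walk is irreducible and aperiodic, so it equidistributes. Therefore
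\[\E_g[\Phi]:=\lim_{L\to\infty}\E[\Phi(M_{g,L})]\]
exists and equals the mean of the periodic function.

Fix a finite group $E$, and let $S$ be the set of surjections $\pi_1(\Sigma)\to E$ that factor through $\pi_1(Y)$. By van Kampen's theorem, the surjections $\pi_1(M_\sigma)\to E$ are the $f\in S$ with $f\sigma\in S$. For these, put $c(f,\sigma)=f_*[M_\sigma]\in H_3(E)$. If $f$, $f\sigma$ and $f\sigma\sigma'$ all lie in $S$, then
\begin{equation}\label{E:cocycle}
c(f,\sigma\sigma')=c(f,\sigma)+c(f\sigma,\sigma').
\end{equation}
Indeed, $f$ defines a map from $Y\cup Y_\sigma\cup Y_{\sigma\sigma'}$ to $BE$, and the three terms are the images of the cycles $Y-Y_{\sigma\sigma'}$, $Y-Y_\sigma$ and $Y_\sigma-Y_{\sigma\sigma'}$.

In particular, $c(f,\cdot)$ is a homomorphism on the stabilizer $\Gamma_f$ of $f$. The intersection of the kernels of these homomorphisms, over $f\in S$, has finite index in $\Gamma$. Multiplying $\sigma$ on the left by an element of this intersection changes neither the set $\{f\in S:f\sigma\in S\}$ nor the function $c(\cdot,\sigma)$ on it. For fixed $g$, every invariant that we average is determined by these data for finitely many groups $E$, and so is periodic.

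\begin{theorem}[Dunfield--Thurston {\cite[Theorem 6.21]{DT}}]\label{T:DT}
For every finite group $E$,
\[\lim_{g\to\infty}\E_g\,|\Surj(\pi_1(M),E)|=\frac{|E|\,|H_2(E)|}{|H_1(E)|}.\]
\end{theorem}

\begin{prop}\label{P:oriented}
For every finite group $E$ and every $s\in H_3(E)$,
\[\lim_{g\to\infty}\E_g\,\#\{f\in\Surj(\pi_1(M),E):f_*[M]=s\}=\mm(E):=\frac{|E|\,|H_2(E)|}{|H_1(E)|\,|H_3(E)|}.\]
\end{prop}

\begin{proof}
It is enough to show that, for large $g$, the map $c(f,\cdot)\colon\Gamma_f\to H_3(E)$ is onto for every $f\in S$. Then \eqref{E:cocycle} and left translation by $\Gamma_f$ show that the expectation is independent of $s$, and Theorem~\ref{T:DT} gives its limit.

Let $\Gamma_Y\subseteq\Gamma$ consist of the classes that extend over $Y$. It realizes all Nielsen moves on a basis of the free group $\pi_1(Y)$ \cite{Gri}. We check that it is transitive on $S$ for $g\ge2|E|$; compare \cite[Proposition 6.25]{DT}. Whenever two generators have the same image in $E$, a Nielsen move makes one of the two images trivial. So we can make the first $|E|$ images trivial. The others generate $E$, so we can turn the first $|E|$ images into a fixed list of the elements of $E$, and then make all the others trivial.

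By \eqref{E:bordism}, each $s\in H_3(E)$ is represented by a map from a $3$-manifold to $BE$. Connected sums with copies of $S^1\times S^2$ make the map surjective on $\pi_1$ without changing $s$. The manifold has Heegaard splittings of every large genus. So for large $g$, every $s$ has the form $c(f',\sigma)$ with $f',f'\sigma\in S$. Given $f\in S$, choose $\gamma,\gamma'\in\Gamma_Y$ with $f\gamma=f'$ and $f'\sigma\gamma'=f$. The manifolds $M_\gamma$ and $M_{\gamma'}$ have free fundamental groups, so they contribute $0$ to $H_3(E)$. Thus $\gamma\sigma\gamma'\in\Gamma_f$, and $c(f,\gamma\sigma\gamma')=s$ by \eqref{E:cocycle}.
\end{proof}

\section{The main theorem on the limiting distribution}\label{S:main}

We first describe the argument in the simplest case. Let $x=\dim H^1(M,\F_p)$. The number of surjections $\pi_1(M)\to\F_p^e$ is $\prod_{k<e}(p^x-p^k)$, and its expectation tends to $p^{\binom e2}$. The $q$-binomial theorem writes the indicator function of $x=0$ as a linear combination of these products. Taking expectations gives a series of Euler, whose sum is $\prod_{k\ge1}(1+p^{-k})^{-1}$. In general, we fix a surjection to $G$ and attach one integer of this kind to each kernel of a minimal extension. The mixed moments will factor, so the same calculation can be done one integer at a time.

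\subsection{Setup}\label{SS:setup}

Fix a finite group $G$ and $s\in H_3(G)$, and let $\tau\colon H^3(G)\to\QZ$ be evaluation on $s$. Minimal extensions of $G$ are of two kinds. If the kernel is abelian, it is an irreducible representation $V$ over a prime field, and the extension is given by a class $\alpha\in H^2(G,V)$. We denote it by $E_\alpha$. If the kernel $N$ is non-abelian, it is perfect with trivial center. The extension is then $E_N=\Aut(N)\times_{\Out(N)}G$, and is determined by $N$ with its outer action of $G$.

Fix the following data:
\begin{itemize}
\item pairwise non-isomorphic irreducible representations $V_1,\dots,V_n$ of $G$ over prime fields, with $\kappa_i=\End_G(V_i)$ of order $q_i$, and $\kappa_i$-subspaces $W_i\subseteq H^2(G,V_i)$;
\item minimal extensions $E_{N_1},\dots,E_{N_m}$ with non-abelian kernels, pairwise non-isomorphic over $G$.
\end{itemize}
The \emph{listed} extensions are the $E_\alpha$ with $\alpha$ in some $W_i$, and the $E_{N_j}$. Let $\mathcal S(M)$ be the set of surjections $f\colon\pi_1(M)\to G$ with $f_*[M]=s$. Let $\mathcal L(M)$ be the number of $f\in\mathcal S(M)$ that have no surjective lift to a listed extension.

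Put
\[W_i^\tau=\{\alpha\in W_i:\tau(\alpha\cup\beta)=0\text{ for all }\beta\in H^1(G,V_i^\vee)\},\qquad
\rho_i=\frac{|W_i^\tau|\,|H^1(G,V_i^\vee)|}{|H^1(G,V_i)|}.\]
As in \cite{SW}, call $(V_i,W_i)$ \emph{spatial} if $\rho_i\le1$ and if, when $V_i$ is A-symplectic, also $\dim_{\kappa_i}H^1(G,V_i)\equiv2\tau(c_{V_i})\pmod2$. Set $w_{V_i}=0$ if $(V_i,W_i)$ is not spatial. For a spatial pair, $w_{V_i}=w_{V_i}(\tau)$ is the positive number in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|}
\hline
Type of $V_i$ & $w_{V_i}$\\ \hline\hline
self-dual, not unitary & $\prod_{k\ge1}(1+q_i^{-k})^{-1}$\\ \hline
unitary & $\prod_{k\ge1}(1+q_i^{1/2-k})^{-1}$\\ \hline
$V_i^\vee$ is not among $V_1,\dots,V_n$ & $\prod_{k\ge1}(1-\rho_iq_i^{-k})$\\ \hline
$V_i^\vee\cong V_{i'}$ with $i'\ne i$ & $\prod_{k\ge1}(1-q_i^{-k})^{1/2}$\\ \hline
\end{tabular}
\end{center}

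Let $\delta_j\colon H^2(N_j)^G\to H^3(G)$ be the differential $d_3^{0,2}$ of the Lyndon--Hochschild--Serre spectral sequence of $E_{N_j}\to G$. Let $C_j$ be the centralizer in $\Out(N_j)$ of the image of $G$. Set
\[w_{N_j}=\exp(-\theta_j),\qquad\theta_j=\begin{cases}|H^2(N_j)^G|/|C_j|&\text{if }\tau\circ\delta_j=0,\\0&\text{otherwise.}\end{cases}\]

\begin{remark}
The product of these weights is that of Tables 1 and 2 in \cite[\S4.2]{SW}. There are three differences of presentation. The third row is used there even when $\rho_i>1$, but it then vanishes, since $\rho_i$ is a power of $q_i$. Both members of a dual pair have weight zero there as soon as one is not spatial. In characteristic $2$, the second row is assigned there to the representations that lift to $\ASp_{\F_2}(V_i)$ but not to $\ASp_{\kappa_i}(V_i)$. By Lemmas~\ref{L:forms} and~\ref{L:size}, these are the unitary ones.
\end{remark}

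\begin{theorem}\label{T:main}
For all data as above,
\[\lim_{g\to\infty}\lim_{L\to\infty}\E[\mathcal L(M_{g,L})]=\mm(G)\prod_{i=1}^nw_{V_i}\prod_{j=1}^mw_{N_j}.\]
\end{theorem}

\subsection{Multiplicities}

Let $X$ be a finitely generated group or a member of $\Prof$, and let $f\colon X\to G$ be a surjection with kernel $K$. Consider the exact sequence
\begin{equation}\label{E:five}
0\to H^1(G,V_i)\to H^1(X,V_i)\to\Hom_G(K,V_i)\xrightarrow{\ \tg\ }H^2(G,V_i)\xrightarrow{\ f^*\ }H^2(X,V_i).
\end{equation}
We choose the sign so that $\tg(\varphi)$ is the class of the pushout of $X\to G$ along $\varphi$. A lift $X\to E_\alpha$ of $f$ that restricts to $\varphi$ on $K$ is the same as an equivalence of this pushout with $E_\alpha$. So there are $|Z^1(G,V_i)|$ such lifts if $\tg(\varphi)=\alpha$, and none otherwise. They are surjective exactly when $\varphi\neq0$. Define
\[x_i(f)=\dim_{\kappa_i}\tg^{-1}(W_i),\qquad y_j(f)=\#\{\ker h:h\in\Lift(f,E_{N_j})\}.\]
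These integers are determined by the surjective lifts of $f$ to the listed extensions. They all vanish exactly when there is no such lift.

\begin{lemma}\label{L:spatial}
Suppose that $(X,\tau_X)$ is admissible and $\tau_X\circ f^*=\tau$.

\textup{(a)} We have $\tg^{-1}(W_i)=\tg^{-1}(W_i^\tau)$. If $W_i^\tau=0$, then
\[x_i(f)=\dim_{\kappa_i}H^1(X,V_i)-\dim_{\kappa_i}H^1(G,V_i).\]

\textup{(b)} If $x_i(f)=0$, then $(V_i,W_i)$ is spatial.
\end{lemma}

\begin{proof}
(a) If $\alpha$ is in the image of $\tg$, then $f^*\alpha=0$, so $\tau(\alpha\cup\beta)=\tau_X(f^*\alpha\cup f^*\beta)=0$ for all $\beta$. The formula follows from \eqref{E:five}.

(b) By \eqref{E:five}, $H^1(G,V_i)=H^1(X,V_i)$ and $f^*$ is injective on $W_i$. The parity condition therefore follows from (3) and (4). By (2), the cup product embeds $W_i^\tau$ in the dual of $H^1(X,V_i^\vee)/H^1(G,V_i^\vee)$. With (1), this gives
\[|W_i^\tau|\,|H^1(G,V_i^\vee)|\le|H^1(X,V_i^\vee)|=|H^1(X,V_i)|=|H^1(G,V_i)|.\qedhere\]
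\end{proof}

\subsection{Proof of Theorem~\ref{T:main} from the mixed moments}

Let $\N=\{0,1,2,\dots\}$. Define a finitely supported measure $\nu_g$ on $\N^n\times\N^m$ by
\[\nu_g(x,y)=\frac1{\mm(G)}\,\E_g\,\#\{f\in\mathcal S(M):x_i(f)=x_i\text{ and }y_j(f)=y_j\text{ for all }i,j\}.\]
Theorem~\ref{T:main} is a statement about $\nu_g(0,0)$. Write
\[(x)_{e,q}=\prod_{k=0}^{e-1}(q^x-q^k),\qquad(y)_d=\prod_{k=0}^{d-1}(y-k),\qquad\Phi_{e,d}(x,y)=\prod_i(x_i)_{e_i,q_i}\prod_j(y_j)_{d_j},\]
where in the last expression $e\in\N^n$ and $d\in\N^m$. These functions are nonnegative. The one remaining input is the following result, proved in Section~\ref{S:moments}.

\begin{prop}\label{P:mixed}
Suppose that no two distinct $V_i$ are dual to each other, and that $W_i^\tau=0$ whenever $V_i$ is self-dual. Then for all $e$ and $d$,
\[\lim_{g\to\infty}\int\Phi_{e,d}\,d\nu_g=\prod_{V_i\not\cong V_i^\vee}\rho_i^{e_i}\ \prod_{V_i\cong V_i^\vee}|A(V_i)|^{e_i}q_i^{\binom{e_i}2}\ \prod_j\theta_j^{d_j}.\]
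\end{prop}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Theorem~\ref{T:constraints}, Lemma~\ref{L:spatial} applies to every $f\in\mathcal S(M)$. If some pair is not spatial, both sides of the theorem vanish. So assume that all pairs are spatial.

\emph{Step 1: using the constraints.} If $V_i$ is self-dual, then $|W_i^\tau|=\rho_i\le1$, so $W_i^\tau=0$. If $V_i$ is moreover A-symplectic, the two dimensions in Lemma~\ref{L:spatial}(a) are both congruent to $2\tau(c_{V_i})$. Hence $x_i(f)$ is always even.

If $V_{i'}\cong V_i^\vee$ with $i'\ne i$, then $|W_i^\tau||W_{i'}^\tau|=\rho_i\rho_{i'}\le1$. So both subspaces vanish and $\rho_i=\rho_{i'}=1$. Lemma~\ref{L:spatial}(a) and condition (1) give $x_i(f)=x_{i'}(f)$ for all $f$. Deleting $V_{i'}$ from the list therefore leaves $\mathcal L(M)$ unchanged. By the last two rows of the table, it also leaves the product of the weights unchanged. We may thus assume the hypotheses of Proposition~\ref{P:mixed}.

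\emph{Step 2: passing to the limit.} The total masses of the $\nu_g$ are bounded, by the case $e=0$, $d=0$ of the proposition. So every subsequence has a further subsequence that converges pointwise to a measure $\nu$. It is enough to show that $\nu(0,0)$ is the product of the weights for each such $\nu$.

Where $x_i>R>e_i$, raising $e_i$ by one multiplies $\Phi_{e,d}$ by at least $R-e_i$. The same holds for $y_j$ and $d_j$. The higher moments are bounded in $g$, so the integral of $\Phi_{e,d}$ outside the box $[0,R]^{n+m}$ tends to $0$ as $R\to\infty$, uniformly in $g$. Hence $\int\Phi_{e,d}\,d\nu$ is the limit in Proposition~\ref{P:mixed}. Also, $x_i$ is even on the support of $\nu$ when $V_i$ is A-symplectic.

\emph{Step 3: isolating zero.} Put $[e]_q=\prod_{k=1}^e(q^k-1)$. For $x,y\in\N$, the binomial and $q$-binomial theorems give
\begin{equation}\label{E:binomial}
\mathbf 1_{y=0}=\sum_{d\ge0}\frac{(-1)^d}{d!}(y)_d,\qquad\qquad\prod_{k=0}^{x-1}(1-tq^k)=\sum_{e\ge0}\frac{(-t)^e}{[e]_q}(x)_{e,q}.
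\end{equation}
For $t=1$ the product equals $\mathbf 1_{x=0}$. For $t=1/q$ it equals $\mathbf 1_{x=0}$ as long as $x\ne1$. Take $t_i=1/q_i$ if $V_i$ is A-symplectic, and $t_i=1$ otherwise. Multiplying the identities \eqref{E:binomial} over all coordinates writes the indicator function of $(0,0)$, on the support of $\nu$, as a series in the $\Phi_{e,d}$.

Integrate this series term by term. The result is a product with one factor for each coordinate. The factor for $N_j$ is $\sum_d(-\theta_j)^d/d!=w_{N_j}$. The others are given by Euler's identities \cite[Corollary 2.2]{And}
\[\sum_{e\ge0}\frac{(-u)^e}{[e]_q}=\prod_{k\ge1}(1-uq^{-k}),\qquad\sum_{e\ge0}\frac{(-u)^eq^{\binom e2}}{[e]_q}=\prod_{k\ge1}(1+uq^{-k})^{-1}.\]
The first series converges absolutely for all $u$, and the second for $|u|<q$. If $V_i$ is not self-dual, we get the first with $u=\rho_i$. If $V_i$ is self-dual, we get the second with $u=t_i|A(V_i)|$. By Lemma~\ref{L:size}, this $u$ is $q_i^{1/2}$ in the unitary case and $1$ otherwise. In each case the series converges absolutely to $w_{V_i}$. Since $\Phi_{e,d}\geq0$, Fubini's theorem justifies the termwise integration, and $\nu(0,0)=\prod_iw_{V_i}\prod_jw_{N_j}$.
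\end{proof}

\section{Evaluation of the mixed moments}\label{S:moments}

This section proves Proposition~\ref{P:mixed}. We compute the average number of lifts to one extension, see how it behaves under fiber products, and then express $\Phi_{e,d}$ as a count of lifts.

Let $E\to G$ be an extension with kernel $F$. Let $\cE_2^{a,b}=H^a(G,H^b(F))\Rightarrow H^{a+b}(E)$ be its spectral sequence, and let $I$ be the kernel of $H^3(G)\to H^3(E)$. Put
\[\rr(E)=\lim_{g\to\infty}\frac1{\mm(G)}\,\E_g\sum_{f\in\mathcal S(M)}|\Lift(f,E)|.\]

\begin{lemma}\label{L:relative}
The limit exists. It is $0$ if $\tau(I)\ne0$, and otherwise
\[\rr(E)=\frac{|F|\,|\cE_2^{1,1}|}{|\cE_2^{0,1}|}\,|\cE_3^{0,2}|.\]
\end{lemma}

\begin{proof}
By Proposition~\ref{P:oriented}, the limit is $\mm(E)/\mm(G)$ times the number of preimages of $s$ in $H_3(E)$. The image of $H_3(E)$ in $H_3(G)$ is the annihilator of $I$. So there is no preimage unless $\tau(I)=0$, and then there are $|H_3(E)||I|/|H_3(G)|$. In that case
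\[\rr(E)=|F|\,|I|\,\frac{|H^2(E)|}{|H^2(G)|}\,\frac{|H^1(G)|}{|H^1(E)|}.\]
Let $r_1,r_2,r_3$ be the orders of the images of $d_2^{0,1},d_2^{1,1},d_3^{0,2}$. The lemma follows on substituting
\[\frac{|H^1(E)|}{|H^1(G)|}=\frac{|\cE_2^{0,1}|}{r_1},\qquad\frac{|H^2(E)|}{|H^2(G)|}=\frac{|\cE_2^{1,1}|\,|\cE_3^{0,2}|}{r_1r_2r_3},\qquad|I|=r_2r_3.\qedhere\]
\end{proof}

\begin{lemma}\label{L:single}
For minimal extensions we have the following values.

\textup{(a)} $\rr(E_{N_j})=|N_j|\,|C_j|\,\theta_j$.

\textup{(b)} If $V_i$ is not self-dual and $\alpha\in W_i^\tau$, then $\rr(E_\alpha)=|Z^1(G,V_i^\vee)|$.

\textup{(c)} If $V_i$ is self-dual, then $\rr(V_i\rtimes G)=|Z^1(G,V_i)|\,|A(V_i)|$.
\end{lemma}

\begin{proof}
(a) The row $\cE_2^{*,1}$ vanishes, so $\cE_3^{0,2}=H^2(N_j)^G$ and $I$ is the image of $\delta_j$.

In the other two cases, the fraction in Lemma~\ref{L:relative} is
\[|V_i^\vee|\,|H^1(G,V_i^\vee)|/|H^0(G,V_i^\vee)|=|Z^1(G,V_i^\vee)|.\]

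(b) There is no nonzero invariant form on $V_i$, so $\cE_2^{0,2}=0$. Thus $I$ is the image of $d_2^{1,1}\colon H^1(G,V_i^\vee)\to H^3(G)$. Up to sign, this map is the cup product with $\alpha$ \cite[Theorem 2.4.4]{NSW}, so $\tau(I)=0$.

(c) The extension splits, so $I=0$. Hence $d_3^{0,2}=0$ and $\cE_3^{0,2}=\cE_\infty^{0,2}=A(V_i)$.
\end{proof}

\begin{lemma}\label{L:product}
Let $E$ be the fiber product over $G$ of minimal extensions $E_1,\dots,E_k$ with kernels $F_1,\dots,F_k$. For $a<b$, let $B_{ab}$ be the group of $G$-invariant bilinear pairings $F_a^{\mathrm{ab}}\times F_b^{\mathrm{ab}}\to\QZ$. Suppose that $E_a$ and $E_b$ split whenever $B_{ab}\ne0$. Then
\[\rr(E)=\prod_a\rr(E_a)\prod_{a<b}|B_{ab}|.\]
\end{lemma}

\begin{proof}
The kernel is $F=\prod_aF_a$. The projections $E\to E_a$ induce maps of spectral sequences, and the K\"unneth formula gives
\[\cE_2^{*,1}(E)=\bigoplus_a\cE_2^{*,1}(E_a),\qquad\cE_2^{0,2}(E)=\bigoplus_a\cE_2^{0,2}(E_a)\oplus\bigoplus_{a<b}B_{ab}.\]
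If $0\ne\beta\in B_{ab}$, then $F_a$ and $F_b$ are abelian, and the splittings give cocycles $\xi_a\colon E\to F_a$ and $\xi_b\colon E\to F_b$ that extend the projections of $F$. The class $\beta(\xi_a\cup\xi_b)\in H^2(E)$ restricts to $\beta$. So every differential vanishes on $B_{ab}$. By naturality, $d_2$ maps the summand $\cE_2^{0,2}(E_a)$ into the summand $\cE_2^{2,1}(E_a)$. It follows that
\[\cE_3^{0,2}(E)=\bigoplus_a\cE_3^{0,2}(E_a)\oplus\bigoplus_{a<b}B_{ab}.\]
The group $I(E)$ is built from the images of $d_2^{1,1}$ and $d_3^{0,2}$, so naturality also gives $I(E)=\sum_aI(E_a)$. Now apply Lemma~\ref{L:relative}.
\end{proof}

\begin{lemma}\label{L:goursat}
Let $f\colon X\to G$ be a surjection with kernel $K$, and let $h_a\colon X\to E_a$, for $1\le a\le k$, be lifts of $f$ to listed extensions. They define a surjection onto the fiber product if and only if
\begin{itemize}
\item for each $i$, the maps $h_a|_K$ with values in $V_i$ are linearly independent over $\kappa_i$, and
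\item for each $j$, the maps $h_a$ with values in $E_{N_j}$ are surjective and have distinct kernels.
\end{itemize}
\end{lemma}

\begin{proof}
Surjectivity means that $K\to\prod_aF_a$ is onto, and the conditions are clearly necessary for this. Assume they hold. By induction, $K\to F_1\times\dots\times F_{k-1}$ is onto. The image of its kernel under $h_k$ is normal in $E_k$, so it is $F_k$ or trivial. In the first case we are done.

In the second case, $h_k|_K$ factors through an $X$-equivariant surjection $F_1\times\dots\times F_{k-1}\to F_k$. By minimality, this map is trivial or bijective on each factor. If $F_k=V_i$, this contradicts linear independence. If $F_k$ is non-abelian, then exactly one factor $F_a$ maps bijectively, because the images of different factors commute. Then $\ker h_a=\ker h_k$, so $E_a\cong E_k$ over $G$, and the second condition fails.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:mixed}]
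An automorphism of $E_{N_j}\subseteq\Aut(N_j)\times G$ over $G$ acts on the first coordinate as conjugation by its restriction to $N_j$. The restrictions that occur are the automorphisms whose outer class lies in $C_j$. So each kernel counted by $y_j(f)$ comes from exactly $|N_j||C_j|$ surjective lifts.

Let $f\in\mathcal S(M)$. By Lemma~\ref{L:spatial}(a), $\Phi_{e,d}(x(f),y(f))$ counts the ways of choosing a linearly independent $e_i$-tuple in $\tg^{-1}(W_i^\tau)$ for each $i$, and a $d_j$-tuple of distinct kernels for each $j$. Sort these choices by the tuple of transgressions $\boldsymbol\alpha\in\prod_i(W_i^\tau)^{e_i}$. Let $E(\boldsymbol\alpha)$ be the fiber product of the extensions given by the entries of $\boldsymbol\alpha$ and of $d_j$ copies of each $E_{N_j}$. Lemma~\ref{L:goursat} gives
\[\Phi_{e,d}(x(f),y(f))=\sum_{\boldsymbol\alpha}\frac{|\Lift(f,E(\boldsymbol\alpha))|}{\prod_i|Z^1(G,V_i)|^{e_i}\prod_j(|N_j||C_j|)^{d_j}}.\]
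The limit we want is obtained by replacing each numerator with $\rr(E(\boldsymbol\alpha))$.

By hypothesis, two factors of $E(\boldsymbol\alpha)$ admit a nonzero invariant pairing only when both have the same self-dual kernel $V_i$. They then split, because $W_i^\tau=0$, and there are $q_i$ pairings. So Lemma~\ref{L:product} applies, and the pairings contribute $q_i^{\binom{e_i}2}$ for each self-dual $V_i$. By Lemma~\ref{L:single}, each copy of $N_j$ contributes $\theta_j$, and each copy of a self-dual $V_i$ contributes $|A(V_i)|$. Each copy of any other $V_i$ contributes, after summation over its entry of $\boldsymbol\alpha$,
\[|W_i^\tau|\,\frac{|Z^1(G,V_i^\vee)|}{|Z^1(G,V_i)|}=\rho_i.\]
The last equality holds because $V_i$ and $V_i^\vee$ have no nonzero invariants, so each has $|V_i|$ coboundaries.
\end{proof}

\section{Existential theory}\label{S:existence}

We first give the criterion for a surjection to a fixed finite group, and then pass to profinite groups. We keep the notation of Section~\ref{SS:setup}.

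\begin{cor}\label{C:existence}
There is a $3$-manifold $M$ with $\mathcal L(M)>0$ if and only if every pair $(V_i,W_i)$ is spatial. In that case $M$ can be chosen hyperbolic.
\end{cor}

\begin{proof}
Necessity follows from Theorem~\ref{T:constraints} and Lemma~\ref{L:spatial}(b). If all pairs are spatial, the weights are positive, so Theorem~\ref{T:main} gives $\E_g[\mathcal L]>0$ for some $g\geq2$. Since $\mathcal L(M_{g,L})\le|G|^g$, the probability that $\mathcal L(M_{g,L})>0$ stays bounded away from $0$ as $L\to\infty$. We are free to use a symmetric generating set, and then $M_{g,L}$ is hyperbolic with probability tending to $1$ \cite[Theorem 1.1]{Mah}.
\end{proof}

The next lemma contains all that we need about levels. Let $n_X(t)$ be the number of normal subgroups of $X$ of index at most $t$, taken to be open if $X$ is profinite.

\begin{lemma}\label{L:level}
Suppose that the groups in $\C$ have order at most $b$. Every level-$\C$ group $Q$ has normal subgroups $Q=Q_0\supseteq\dots\supseteq Q_b=1$ such that each $Q_i/Q_{i+1}$ is a direct product, possibly empty, of minimal normal subgroups of $Q/Q_{i+1}$ of order at most $b$. If $Q$ is a quotient of $X$ and $[Q:Q_i]\le B$, then
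\begin{equation}\label{E:growth}
[Q:Q_{i+1}]\le B\,b^{\,n_X(bB)}.
\end{equation}
\end{lemma}

\begin{proof}
For $Q\in\C$, take a chief series and pad it with trivial groups. The property passes to quotients, because the image of a minimal normal subgroup is minimal normal or trivial, and a product of minimal normal subgroups is the direct product of some of them.

For a subdirect product $Q\subseteq Q'\times Q''$, put $Q_i=Q\cap(Q_i'\times Q_i'')$. Then $Q_i/Q_{i+1}$ embeds $Q$-equivariantly in the product of the factors of $Q'_i/Q'_{i+1}$ and $Q''_i/Q''_{i+1}$. None of these factors has a nontrivial proper $Q$-invariant subgroup. Go through the factors in turn. The kernel of the projection to those kept so far maps to the next one either trivially, in which case we discard it, or surjectively, in which case we keep it. This identifies $Q_i/Q_{i+1}$ with the product of the factors kept.

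Finally, suppose that $Q_i/Q_{i+1}$ has $k$ factors. Omitting one at a time gives $k$ distinct normal subgroups of $Q$ of index at most $bB$. So $k\le n_X(bB)$, which proves \eqref{E:growth}.
\end{proof}

Let $X$ be finitely generated or in $\Prof$. By \eqref{E:growth}, its level-$\C$ quotients have bounded order. Any two are dominated by a third, their subdirect product. Hence $X^\C$ is finite and is the largest of them.

Now let $G$ have level $\C$. By Lemma~\ref{L:level} and the Jordan--H\"older theorem, the kernel of a minimal level-$\C$ extension of $G$ has order at most $b$. So there are finitely many such kernels $V_i$ and $N_j$, counted with their outer actions. The set $W_i$ of classes of level-$\C$ extensions by $V_i$ is a $\kappa_i$-subspace, because $E_{\lambda\alpha+\lambda'\alpha'}$ is a quotient of $E_\alpha\times_GE_{\alpha'}$ whenever $(\lambda,\lambda')\ne(0,0)$. We call these the \emph{level-$\C$ data} for $G$. Any extension that is not an isomorphism factors through a minimal one. So for these data and any surjection $f\colon X\to G$,
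\begin{equation}\label{E:iso}
f\text{ has no surjective lift to a listed extension}\iff f\text{ induces }X^\C\cong G.
\end{equation}

Let $\C_\ell$ be the set of groups of order at most $\ell$. If $\C\subseteq\C_\ell$, then $X^\C=(X^{\C_\ell})^\C$. So the sets $U_{\C_\ell,G}$ form a basis for the topology of $\Prof$.

\begin{proof}[Proof of Theorem~\ref{T:closure}]
Suppose that $(X,\tau)$ is admissible. Given $\C$, put $G=X^\C$, restrict $\tau$ to $H^3(G)$, and take the level-$\C$ data. By \eqref{E:iso} and Lemma~\ref{L:spatial}(b), all pairs $(V_i,W_i)$ are spatial. Corollary~\ref{C:existence} and \eqref{E:iso} then give a $3$-manifold with $\pi_1(M)^\C\cong G$. Thus $X$ is in the closure.

Conversely, suppose that $X$ is in the closure, and put $G_\ell=X^{\C_\ell}$. Let $T_\ell\subseteq H_3(G_\ell)$ be the set of classes $f_*[M]$, where $f\colon\pi_1(M)\to G_\ell$ induces $\pi_1(M)^{\C_\ell}\cong G_\ell$. The $T_\ell$ form an inverse system of nonempty finite sets. Choose a compatible sequence $(s_\ell)$ in it. This defines $\tau$ on $H^3(X)=\varinjlim H^3(G_\ell)$.

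Let $V$ be an irreducible representation of $X$ over a finite field, and let $\alpha\in H^2(X,V)$. Choose a finite quotient $Q$ of $X$ over which $V$ and $\alpha$ are defined, as well as the lift to $\ASp_\kappa(V)$ if we are checking (4). Take $\ell\ge|V||Q|$, and take $(M,f)$ realizing $s_\ell$. The groups $X$, $G_\ell$ and $\pi_1(M)$ have the same homomorphisms to any group of order at most $\ell$. Apply this to $V\rtimes Q$, to $V^\vee\rtimes Q$, and to the extension of $Q$ that defines $\alpha$. We find that the three groups have the same $H^1$ with coefficients in $V$ and in $V^\vee$, and that $\alpha$ vanishes on one of them exactly when it vanishes on all. On $H^3(G_\ell)$, the map $\tau$ is evaluation on $f_*[M]$. So conditions (1)--(4) for $V$ and $\alpha$ follow from Theorem~\ref{T:constraints} for $M$.
\end{proof}

\section{Probabilistic theory}\label{S:prob}

It remains to show that no mass escapes, and to assemble the different levels into one measure.

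\begin{proof}[Proof of Theorem~\ref{T:distribution}]
Fix $\C$, and let $J_\C$ be the countable set of isomorphism classes of level-$\C$ groups. The group $\pi_1(M_\sigma)^\C$ is the largest of the finitely many quotients of $\pi_1(\Sigma)^\C$ onto which $\pi_1(M_\sigma)$ surjects. So its isomorphism class is periodic in $\sigma$, and it has a limiting law $P_{g,\C}$ on $J_\C$ as $L\to\infty$.

Take the level-$\C$ data for $G\in J_\C$. By \eqref{E:iso}, the sum of $\mathcal L(M)$ over all $s\in H_3(G)$ is $|\Aut(G)|$ if $\pi_1(M)^\C\cong G$, and is $0$ otherwise. Theorem~\ref{T:main} therefore shows that $P_{g,\C}(G)$ converges to the right side of \eqref{E:mu}, which we call $P_\C(G)$.

We show that $P_\C$ has total mass $1$. We have
\[n_X(t)=\sum_{|E|\le t}\frac{|\Surj(X,E)|}{|\Aut(E)|},\]
so $\sup_g\E_g[n_{\pi_1(M)}(t)]$ is finite for each $t$, by Theorem~\ref{T:DT}. Let $b$ be as in Lemma~\ref{L:level}, and let $\varepsilon>0$. Put $B_0=1$. Given $B_i$, use Markov's inequality to choose $k_i$ such that, for every $g$, the event $n_{\pi_1(M)}(bB_i)>k_i$ has limiting probability at most $\varepsilon/b$. Put $B_{i+1}=B_ib^{k_i}$. Outside these $b$ events, \eqref{E:growth} gives $|\pi_1(M)^\C|\le B_b$. So a fixed finite subset of $J_\C$ has mass at least $1-\varepsilon$ under every $P_{g,\C}$. It follows that $P_\C$ is a probability measure and that $P_{g,\C}\to P_\C$ on every subset of $J_\C$. In particular, the $P_\C$ are compatible as $\C$ grows.

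The map $X\mapsto(X^{\C_\ell})_\ell$ identifies $\Prof$ with $\varprojlim J_{\C_\ell}$. It is injective because $X=\varprojlim X^{\C_\ell}$ and an inverse limit of nonempty finite sets of isomorphisms is nonempty. For surjectivity, take a compatible sequence $(G_\ell)$, and let $X$ be the inverse limit along maps $G_{\ell+1}\to G_{\ell+1}^{\C_\ell}\cong G_\ell$. Every level-$\C_\ell$ quotient of $X$ factors through some $G_k$, and hence through $G_\ell$. So $X^{\C_\ell}=G_\ell$ for all $\ell$, and $X\in\Prof$. The two topologies have the same basis.

Kolmogorov's extension theorem now gives Borel probability measures $\mu_g$ and $\mu$ on $\Prof$ with marginals $P_{g,\C}$ and $P_\C$. In particular, $\mu$ satisfies \eqref{E:mu}. On each basic set $U_{\C_\ell,G}$, the law of $\widehat{\pi_1(M_{g,L})}$ converges to $\mu_g$ as $L\to\infty$, and $\mu_g$ converges to $\mu$ as $g\to\infty$. Every open set is a countable disjoint union of basic sets: around each of its points, take the basic set of least $\ell$ that it contains. Fatou's lemma and the portmanteau theorem then show that both limits are weak limits.
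\end{proof}

\end{document}
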